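\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amscd,amstext,mathrsfs}

\input xy
\xyoption{all}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sH}{\mathscr{H}}
\DeclareMathOperator{\Oka}{Oka}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Very free entire curves, dominability, \\ and the Oka property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32Q56.  Secondary 14M20, 14M22, 32E30, 32H02}


\keywords{Oka manifold, dominable manifold, entire curve, spray, complex torus, blow-up, bimeromorphic invariance}

\begin{abstract}
An algebraically Oka projective manifold is unirational, and a unirational one is rationally connected.  We study the holomorphic counterparts of the two converses.  The second holds for every complex manifold: if a holomorphic family of entire curves joins an open set of pairs of points, then the manifold is dominable, and it even has a nonempty open Oka subset.  We prove the first, that dominability implies the Oka property, for a bimeromorphically invariant class of compact manifolds.  The class contains all meromorphic images of complex tori and all projective manifolds that are connected by covering families of abelian varieties.  Blowing up is known to be able to destroy the Oka property in this class.  We show that it can only do so by making every entire map degenerate.
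\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

\noindent
An Oka manifold is a target for which holomorphic approximation and interpolation problems on Stein spaces have only topological obstructions (see \cite{Forstneric2017}).  Ever since Gromov's paper \cite{Gromov1989}, a basic problem has been to find out how little is needed to guarantee this property.  L\'arusson and Truong \cite{LT2019} identified its algebraic version, aOka.  For projective manifolds,
\[ \textrm{aOka} \ \longrightarrow\ \textrm{unirational} \ \longrightarrow\ \textrm{rationally connected}. \]
They drew attention to the gap between the first two properties and to the closely related problem of birational invariance \cite[Remark 2(f,g)]{LT2019}.  Both questions go back to Gromov.  Whether the second arrow can be reversed is a classical problem.

The holomorphic side of the picture involves the following notions.  Here $Y$ is a connected complex manifold of dimension $n\geq 1$, and $\B^m$ is an open ball of unspecified radius about the origin in $\C^m$.  An entire curve is a holomorphic map $\C\to Y$, possibly constant.
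\begin{itemize}
\item  \textit{Dominability}:  There is a holomorphic map $\C^n\to Y$ that is nondegenerate, that is, of rank $n$ somewhere.  We say that $Y$ is dominable at $y$ if there is such a map with rank $n$ at a preimage of $y$.
\item  \textit{Local sprays at $y$}:  There are a neighbourhood $V$ of $y$ and holomorphic maps $s_1,\ldots,s_n:V\times\C\to Y$, such that $s_j(v,0)=v$ for all $v\in V$, and the velocities of the curves $s_j(y,\cdot)$ at $0$ span $T_yY$.
\item  \textit{Very free entire curves}:  An entire curve $f$ is very free if there are a holomorphic map $h:\C\times\B^m\to Y$ with $h(\cdot,0)=f$ and points $z_1,z_2\in\C$, such that the map $\B^m\to Y\times Y$, $w\mapsto(h(z_1,w),h(z_2,w))$, is a submersion at $0$.
\end{itemize}
Dominability corresponds to unirationality, and the existence of a very free entire curve corresponds to rational connectedness.  The following implications are elementary.
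\[ \xymatrix@R=12pt{
  & & \textrm{local sprays at some point} \\
 \textrm{Oka} \ar[r] & \textrm{dominable} \ar[ur] \ar[dr] & \\
  &  & \textrm{a very free entire curve}
} \]

Two recent papers frame the problem of reversing them.  An, Du, Guo, Wang, and Xie \cite{ADGWX} proved that $Y$ is Oka if it has local sprays at \textit{every} point, or at every point outside a set of zero $(2n-1)$-dimensional Hausdorff measure.  Wu and Zhou \cite{WZ} showed that the Oka property is not a birational invariant, by constructing blow-ups of abelian varieties that are not dominable.  They also found blow-ups that are dominable, and left open whether these are Oka.

Our aim is to find out what follows from flexibility at a \textit{single} point.  The first theorem reverses $\nearrow$ and $\searrow$ for all complex manifolds, and reverses $\rightarrow$ on an open subset.

\begin{theorem}  \label{t:local}
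For a point $y$ of a complex manifold $Y$, the following are equivalent.
\begin{enumerate}
\item[(i)]  $y$ has an open neighbourhood that is an Oka manifold.
\item[(ii)]  $Y$ is dominable at $y$.
\item[(iii)]  $y$ lies in the image of a nondegenerate holomorphic map $\C^n\to Y$.
\item[(iv)]  $Y$ has local sprays at $y$.
\item[(v)]  $y$ lies on a very free entire curve.
\end{enumerate}
The points with these properties form an open set $\Oka(Y)$, whose connected components are Oka manifolds.
\end{theorem}

We call $\Oka(Y)$ the \textit{Oka locus} of $Y$.  It remains to decide when a nonempty Oka locus is all of $Y$.

A \textit{covering family of tori} on a projective manifold $X$ consists of a smooth projective morphism $T\to B$ of algebraic manifolds whose fibres are abelian varieties, together with a dominant rational map $T\dashrightarrow X$.  Let $T^\circ$ be the set where this map is regular and submersive.  The family \textit{links} two points of $X$ if they are the images of points of $T^\circ$ in the same fibre.  We call $X$ \textit{torus-connected} if there are covering families $T_1,\ldots,T_k$, not necessarily distinct, such that a general pair of points of $X$ can be joined by a chain $x_0,\ldots,x_k$ in which $T_i$ links $x_{i-1}$ and $x_i$.

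\begin{theorem}  \label{t:global}
Let $X$ be one of the following.
\begin{enumerate}
\item[(a)]  A compact complex torus.
\item[(b)]  A torus-connected projective manifold.
\item[(c)]  A projective manifold with a surjective morphism $\pi$ to a rationally connected projective manifold $B$, such that the general fibre is an abelian variety, and outside a subvariety of $B$ of codimension at least $2$, every fibre has a point at which $\pi$ is a submersion.
\end{enumerate}
Let $Y$ be a compact complex manifold with a dominant meromorphic map $X\dashrightarrow Y$.  If $Y$ is dominable, then $Y$ is Oka.

The same holds if $Y$ is the complement of an analytic subset of codimension at least $2$ in a compact complex torus.
\end{theorem}

Thus the four properties in the diagram are equivalent for every compact manifold bimeromorphic to such an $X$.  A single very free entire curve yields the full Oka principle.

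The passage from Theorem \ref{t:local} to Theorem \ref{t:global} rests on a continuation principle.  Write $D(r)$ for the disc $\{|z|<r\}$ and $D^*(r)$ for $D(r)\setminus\{0\}$.  Call a holomorphic map $f$ from a plane domain $\Omega$ to $Y$ \textit{free} if there is a holomorphic map $\phi:\Omega\times\B^m\to Y$ with $\phi(\cdot,0)=f$, such that $\phi(z,\cdot)$ is a submersion at $0$ for some $z\in\Omega$.

\begin{theorem}  \label{t:continuation}
Let $Y$ be a complex manifold and let $r>1$.  Let $f$ be either a holomorphic map $D(r)\to Y$ or a free holomorphic map $D^*(r)\to Y$.  If $f$ takes the unit circle into $\Oka(Y)$, then $f(z)\in\Oka(Y)$ for every $z$ in the domain of $f$ with $|z|\leq 1$.
\end{theorem}

No condition is imposed at the puncture.  The map $f$ may have an essential singularity there, and the family $\phi$ may become arbitrarily thin.  This is what allows a curve to slip past the centre of a blow-up infinitely many times.

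\begin{remark}  \label{r:earlier}
The criterion of An, Du, Guo, Wang, and Xie is the one deep ingredient of Theorem \ref{t:local}.  To apply it, we must produce an open set that contains the whole of each of the curves making up its sprays.  We do so by developing for entire curves a small part of the deformation theory of very free rational curves, due to Koll\'ar, Miyaoka, and Mori (see \cite[Chapters II and IV]{Kollar1996}).

The idea of propagating flexibility from the boundary of a compact disc to its interior appears in OpenAI's proof that K3 surfaces are Oka \cite{OpenAI} and in \cite{ADGWX}.  What we add in Theorem \ref{t:continuation} is the puncture, and the conclusion that the disc has an Oka neighbourhood.  The proof uses the standard method of gluing sprays \cite[Chapter 5]{Forstneric2017}.  For earlier work on dominability of compact surfaces and its relation to the Oka property, see \cite{BL2000} and \cite{FL2014}.
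\end{remark}

\begin{remark}  \label{r:consequences}
(a)  For $n\geq 1000$, Wu and Zhou \cite[Theorem 1.2]{WZ} construct a smooth projective family, over an irreducible curve, of modifications of a fixed abelian $n$-fold.  The members are dominable over one nonempty Euclidean open set of parameters and not dominable over another.  By Theorem \ref{t:global}, the former are Oka.  This answers their question.  It also shows that in a connected smooth projective family, the set of Oka members and its complement can both have interior points.

(b)  A compact K\"ahler manifold of maximal Albanese dimension is Oka if and only if it is dominable.  Indeed, a dominable compact K\"ahler manifold is special, so its Albanese map is surjective with connected fibres \cite[Corollary 8.11 and Proposition 5.3]{Campana2004}.  If this map is generically finite, then it is bimeromorphic.

(c)  Let $Z$ be an analytic subset of codimension at least $2$ in a torus $T$ of dimension $n$.  Suppose that $Z$ misses the closures of $n$ complex lines that pass through one point in independent directions.  Translations then give local sprays on $T\setminus Z$ at that point.  Hence $T\setminus Z$ is Oka, and so is every smooth modification of $T$ that is an isomorphism over $T\setminus Z$.

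(d)  Rationally connected projective manifolds are torus-connected, since $\P_1$ is the image of an elliptic curve.  So are projective K3 surfaces, which have infinitely many covering families of curves of genus $1$ \cite{CG2022}.  Products of torus-connected manifolds are torus-connected.  Theorem \ref{t:global} therefore applies to all smooth models of finite quotients of products of abelian varieties, projective K3 surfaces, and rationally connected manifolds.  Case (c) includes all elliptic fibrations with a section over a rational base.

(e)  Projective Oka manifolds are elliptic \cite{FL2025}.  So for projective $Y$ as in Theorem \ref{t:global}, dominability is also equivalent to ellipticity, to subellipticity, and to Gromov's property $\textrm{Ell}_1$.
\end{remark}

\begin{remark}  \label{r:limits}
(a)  It is essential in Theorem \ref{t:local} that the curves form a holomorphic family.  In the nondominable examples of Wu and Zhou, any two points lie on an entire curve \cite[Section 1.4]{WZ}.

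(b)  The Oka locus of a noncompact manifold can be nonempty and proper.  Take a H\'enon map of $\C^2$ with an attracting fixed point.  Let $Y$ be the union of the basin of attraction and a ball that meets both the basin and the escaping set.  Then $Y$ is dominable.  It is not Oka, because the Green function of the map is a bounded nonconstant plurisubharmonic function on $Y$.

(c)  We have not been able to decide whether every dominable projective manifold is Oka.  Theorems \ref{t:local} and \ref{t:continuation} show that a counterexample would contain a nonempty proper Oka open set that contains every holomorphic disc whose boundary it contains.

(d)  Our constructions are transcendental, and we do not settle the algebraic questions with which we began.  Smooth projective rational varieties are now known to be aOka \cite{Banecki}, and the existence of an algebraic spray that dominates at one point is a birational invariant of projective manifolds \cite{KM}.
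\end{remark}

\section{Proofs of the theorems}
\label{sec:proofs}

\noindent
We use the following known results.
\begin{itemize}
\item[(A)]  A complex manifold with local sprays at every point is Oka \cite[Theorem 1.3 and Lemma 2.1]{ADGWX}.
\item[(B)]  An Oka manifold $M$ is dominable at every point.  A continuous map from a Stein manifold to $M$ that is holomorphic near a holomorphically convex compact set can be uniformly approximated on that set by globally defined holomorphic maps \cite[Theorem 5.4.4]{Forstneric2017}.
\item[(C)]  If $f:D(r)\to Y$ is holomorphic and $r'<r$, then there is a holomorphic map $\phi:D(r')\times\B^n\to Y$ with $\phi(\cdot,0)=f$, such that each $\phi(z,\cdot)$ is biholomorphic onto its image.  This is a standard consequence of Siu's theorem on Stein neighbourhoods; see \cite[Lemma 2.3]{ADGWX}.
\item[(D)]  Let $Z\to S$ be a holomorphic submersion onto a Stein manifold and let $\Sigma\subset S$ be a closed analytic subset.  Suppose that there is a fibre-dominating spray over a neighbourhood of each point of $S\setminus\Sigma$.  If there is a continuous section that is holomorphic near $\Sigma$, then there is a holomorphic section \cite[Theorem 1.4]{FP2001}.
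\end{itemize}

Given an annulus $A=\{a<|z|<b\}$, let $\sH$ be the Banach space of bounded holomorphic functions on $A$.  Let $\sH_j$ be the subspace of functions whose Laurent series have no terms of degree greater than $j$.  Truncation of Laurent series is a bounded projection $\Pi_j:\sH\to\sH_j$.  Write $\sH_+$ for the kernel of $\Pi_{-1}$, so $\sH=\sH_{-1}\oplus\sH_+$.  Functions in $\sH_0$ extend holomorphically to $\{|z|>a\}$, and functions in $\sH_+$ extend to $D(b)$, in both cases with the same supremum norm.

The first lemma says that a very free entire curve can be moved freely at \textit{every} one of its points, including those where the given family degenerates.

\begin{lemma}  \label{l:jets}
Let $f$ be a very free entire curve in $Y$ and let $z_0\in\C$.  Then there is a holomorphic family of entire curves $g_u$, $u\in\B^{2n}$, with $g_0=f$, such that $u\mapsto(g_u(z_0),g_u'(z_0))$ is a biholomorphism onto an open subset of $TY$.  Every $g_u$ is very free.
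\end{lemma}

\begin{proof}
We may assume that $z_0=0$.  Let $h:\C\times\B^m\to Y$ and $z_1,z_2$ be as in the definition, and set
\[ P(z)=\partial_w h(z,0):\C^m\to T_{f(z)}Y. \]
The map $(P(z_1),P(z_2))$ is surjective, so
\begin{equation}  \label{e:kernels}
\operatorname{Ker}P(z_1)+\operatorname{Ker}P(z_2)=\C^m.
\end{equation}
Also, $P(z)$ is surjective for $z$ outside a discrete set.  Identify a neighbourhood of $f(0)$ with a ball in $\C^n$.  Near $0$, $P$ is then an $n\times m$ matrix with a maximal minor that is not identically zero.  Hence there are $k\geq 0$ and a holomorphic $m\times n$ matrix $Q$ near $0$ with $PQ=z^kI$.  Choose $b>0$ and shrink $\B^m$ so that $Q$ is holomorphic near $\overline{D(b)}$ and $h$ takes $\overline{D(b)}\times\B^m$ into the coordinate ball.  Let $A=\{b/2<|z|<b\}$.

For $p\in\sH_0^m$ near $0$, define
\[ N(p)=\Pi_1\big(h(\cdot,p(\cdot))-f\big)\in\sH_1^n. \]
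The map $N$ is holomorphic, $N(0)=0$, and its derivative at $0$ is $Lp=\Pi_1(Pp)$.  We claim that $L$ has a bounded right inverse.

Let $\mathscr L\subset\sH_1^n$ be the space of Laurent polynomials.  We first show that $L$ maps $\C[1/z]^m$ onto $\mathscr L$.  Every linear functional on $\mathscr L$ takes $\eta$ to the coefficient of $z$ in $\xi\eta$, for some row vector $\xi$ of formal power series in $z$.  Suppose that the functional annihilates $L(z^{-j}e)$ for all $j\geq 0$ and $e\in\C^m$.  Then the coefficient of $z^{j+1}$ in $\xi P$ vanishes for all $j\geq 0$, so $\xi P$ is a constant row vector $\ell$.  Since $z^k\xi=\ell Q$, the series $\xi$ converges.  Thus the bundle map
\[ (P,\ell):\C\times\C^m\to f^*TY\oplus(\C\times\C) \]
has rank at most $n$ near $0$, and hence everywhere.  At $z_1$ and $z_2$, $P$ has rank $n$, so $\ell$ vanishes on both kernels in \eqref{e:kernels}.  Therefore $\ell=0$ and $\xi=0$, as required.

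In particular, there is a linear map $R:\C^m\to\C[1/z]^m$ with $L(Re)=\Pi_1(zPe)$.  Given $\eta\in\sH_1^n$, write
\[ \Pi_1(z^{-k}Q\eta)=p+ze, \qquad p\in\sH_0^m,\ e\in\C^m. \]
Multiplication by $P$ preserves the property of having only terms of degree at least $2$.  Hence
\[ L(p+Re)=\Pi_1\big(P(p+ze)\big)=\Pi_1(z^{-k}PQ\eta)=\eta. \]
The map $\eta\mapsto p+Re$ is bounded and linear, so the claim is proved.

By the inverse function theorem, $N$ has a holomorphic right inverse near $0$.  So for small $u=(u_0,u_1)\in\C^{2n}$, there is $p_u\in\sH_0^m$, holomorphic in $u$, with $p_0=0$ and $N(p_u)=u_0+u_1z$.  The map $g_u(z)=h(z,p_u(z))$ is defined for $|z|>b/2$.  On $A$, the Laurent series of $g_u-f-u_0-u_1z$ has only terms of degree at least $2$.  Hence $g_u$ extends holomorphically to $D(b)$, and by the maximum principle the extension stays in the coordinate ball.  We obtain a holomorphic family of entire curves with $g_u(0)=f(0)+u_0$ and $g_u'(0)=f'(0)+u_1$.

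Finally, at any given $u$, the map $u\mapsto\big(g_u(0),(g_u(z)-g_u(0))/z\big)$ has invertible derivative when $z\neq 0$ is small enough.  So $g_u$ is very free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By (B), (i) implies (ii).  Clearly (ii) implies (iii).  If $F:\C^n\to Y$ has a local inverse $G$ near $y$, then the maps $(v,t)\mapsto F(G(v)+te_j)$ are local sprays at $y$, where $e_1,\ldots,e_n$ is a basis of $\C^n$.  So (ii) implies (iv).  If $F$ is nondegenerate and $y=F(x)$, take a line through $x$ and a point where $F$ has rank $n$.  The line contains two such points, so the family $F(w_0+zw_1)$ shows that its image is very free.  So (iii) implies (v).

(iv) $\Rightarrow$ (v).  Identify a neighbourhood of $y$ with a neighbourhood of $0$ in $\C^n$, and let $e_j$ be the initial velocity of $s_j(y,\cdot)$.  For $k=0,\ldots,n$, we construct a holomorphic map $h:\C\times\B^n\times\B^k\to Y$ such that
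\begin{equation}  \label{e:induction}
h(z,v,0)=v, \qquad \partial_{w_j}h(z,0,0)=\gamma_j(z)e_j \quad\textrm{for } j=1,\ldots,k,
\end{equation}
where $\gamma_1,\ldots,\gamma_k$ are nonconstant entire functions.  For $k=0$, there is nothing to do.

Suppose that $h$ has been constructed for some $k<n$.  On $A=\{1/2<|z|<2\}$, consider the equation
\begin{equation}  \label{e:smoothing}
h\big(z,v+\beta(z),w\big)=s_{k+1}\big(v+\alpha(z),t/z\big)
\end{equation}
with small unknowns $\alpha\in\sH_+^n$, $\beta\in\sH_{-1}^n$ and small parameters $v,w,t$.  Both sides lie in $\sH^n$ and depend holomorphically on the data.  When $w=0$ and $t=0$, their difference is $\beta-\alpha$, which defines an isomorphism $\sH_+^n\oplus\sH_{-1}^n\to\sH^n$.  The implicit function theorem gives a solution that is holomorphic in $(v,w,t)$ and vanishes when $w=0$ and $t=0$.

The left-hand side of \eqref{e:smoothing} is defined for $|z|>1/2$, and the right-hand side for $0<|z|<2$.  Together they give a holomorphic family of maps $H(\cdot,v,w,t):\C^*\to Y$ with $H(z,v,0,0)=v$.  Differentiating \eqref{e:smoothing} at the origin in a direction $(0,\dot w,\dot t)$ gives
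\[ \dot\beta+\sum_{j=1}^k\dot w_j\gamma_je_j=\dot\alpha+\dot t z^{-1}e_{k+1}. \]
Hence $\dot\beta=\dot tz^{-1}e_{k+1}$, and $\dot H=\sum\dot w_j\gamma_je_j+\dot tz^{-1}e_{k+1}$.  So $H(\exp z,v,w,t)$ satisfies \eqref{e:induction} with $k+1$ in place of $k$.

When $k=n$, choose $z_1,z_2$ with $\gamma_j(z_1)\neq\gamma_j(z_2)$ for all $j$.  Then \eqref{e:induction} shows that the constant curve at $y$ is very free.

(v) $\Rightarrow$ (i).  Let $W$ be the union of the images of all very free entire curves.  Take $y\in W$, say $y=f(z_0)$, and let $g_u$ be as in Lemma \ref{l:jets}.  The curves $g_u$ lie in $W$ and the points $g_u(z_0)$ fill a neighbourhood of $y$, so $W$ is open.  The $1$-jets of the $g_u$ at $z_0$ fill an open subset of $TY$ that meets $T_yY$, and therefore contains a basis of $T_yY$.  Extend this basis to holomorphic vector fields $\theta_1,\ldots,\theta_n$ on a small connected neighbourhood $V$ of $y$.  Let $u_j(v)$ be the parameter of the curve whose $1$-jet at $z_0$ is $\theta_j(v)$.  Then
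\[ s_j(v,t)=g_{u_j(v)}(z_0+t), \qquad j=1,\ldots,n, \]
are local sprays at $y$ with values in the component of $W$ that contains $y$.  By (A), every component of $W$ is Oka.  This proves (i) and the last assertion of the theorem.
\end{proof}

For Theorem \ref{t:continuation}, we need a simple case of the gluing lemma for sprays.  Let $\B(\delta)$ denote the ball of radius $\delta$ about $0$ in $\C^n$.

\begin{lemma}  \label{l:gluing}
For every annulus $A$, there is $C\geq 1$ with the following property.  Let $c:A\times\B(2\delta)\to\C^n$ be holomorphic with $\epsilon=\sup|c|\leq\delta/(4C)$.  Then for $p\in\sH_+^n$ with $\|p\|<\delta$, there are $\alpha_p\in\sH_+^n$ and $\beta_p\in\sH_{-1}^n$, of norm at most $C\epsilon$ and holomorphic in $p$, such that
\[ \alpha_p+c(\cdot,p+\alpha_p)=\beta_p. \]
\end{lemma}

\begin{proof}
Let $C$ bound the norms of $\Pi_{-1}$ and $\Pi_+=\operatorname{id}-\Pi_{-1}$ on $\sH^n$.  By the Cauchy estimates, the derivative of $c(z,\cdot)$ has norm at most $2\epsilon/\delta$ on $\B(3\delta/2)$.  So $\alpha\mapsto-\Pi_+c(\cdot,p+\alpha)$ takes the closed ball of radius $\delta/2$ in $\sH_+^n$ into itself and has Lipschitz constant at most $1/2$.  Its fixed point $\alpha_p$ is a uniform limit of iterates and hence holomorphic in $p$.  Set $\beta_p=\Pi_{-1}c(\cdot,p+\alpha_p)$.
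\end{proof}

\begin{proof}[Proof of Theorem \ref{t:continuation}]
First let $f:D^*(r)\to Y$ be free.  After restricting the parameters to a suitable linear subspace, we have a holomorphic map $\phi:D^*(r)\times\B^n\to Y$ with $\phi(\cdot,0)=f$, such that $\partial_v\phi(z,0)$ is invertible for $z$ outside a discrete subset $\Sigma$ of $D^*(r)$.  We begin by proving that
\begin{equation}  \label{e:generic}
f(z_0)\in\Oka(Y) \quad\textrm{for all } z_0\in D^*(1)\setminus\Sigma.
\end{equation}

Fix a second point $z_1\in D^*(1)\setminus\Sigma$.  Choose a thin annulus $A=\{a<|z|<b\}$ near the unit circle, with $a>|z_0|,|z_1|$, such that $\overline A$ misses $\Sigma$ and $f(\overline A)$ lies in a component $M$ of $\Oka(Y)$.  Choose $\delta>0$ such that for $z$ near $\overline A$, $\phi(z,\cdot)$ maps $\B(4\delta)$ biholomorphically onto an open subset of $M$.

The set $K=\overline A\times\overline{\B(3\delta)}$ is holomorphically convex in $\C^*\times\C^n$, and $\C^*\times\C^n$ retracts onto arbitrarily small compact neighbourhoods of $K$.  By Theorem \ref{t:local}, $M$ is Oka.  So by (B), we can approximate $\phi$ on $K$ by a holomorphic map $\psi:\C^*\times\C^n\to M$.  For $z\in A$, the map $\phi(z,\cdot)^{-1}\circ\psi(z,\cdot)$ is then close to the identity on $\B(3\delta)$.  Inverting it, we get
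\[ \phi(z,v)=\psi\big(z,v+c(z,v)\big) \quad\textrm{on } A\times\B(2\delta), \]
where $c$ is holomorphic and $\epsilon=\sup|c|$ is as small as we wish.

For $w=(w_0,w_1)$ in a small fixed ball in $\C^{2n}$, apply Lemma \ref{l:gluing} with $p(z)=w_0+zw_1$.  The formula
\[ h_w(z)=\begin{cases} \phi\big(z,p(z)+\alpha_p(z)\big) & \textrm{if } 0<|z|<b, \\ \psi\big(z,p(z)+\beta_p(z)\big) & \textrm{if } |z|>a, \end{cases} \]
defines a holomorphic family of maps $\C^*\to Y$.  As $\epsilon\to 0$, the map $w\mapsto(h_w(z_0),h_w(z_1))$ converges uniformly to
\[ w\mapsto\big(\phi(z_0,w_0+z_0w_1),\,\phi(z_1,w_0+z_1w_1)\big), \]
which is a local biholomorphism at $0$.  So if $\epsilon$ is small enough, there is $w$ at which the former map is a local biholomorphism and takes the value $(f(z_0),f(z_1))$.  Then $h_w\circ\exp$ is a very free entire curve through $f(z_0)$, and \eqref{e:generic} follows from Theorem \ref{t:local}.

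Next, let $f:D(r)\to Y$ be holomorphic.  By (C), after decreasing $r$, we can apply \eqref{e:generic} with $\Sigma=\varnothing$.  Thus $f(D^*(1))\subset\Oka(Y)$.  Precomposing $f$ with an automorphism of the unit disc, we see that $f(0)\in\Oka(Y)$ as well.

Finally, return to a free map on $D^*(r)$.  Each point of $\Sigma\cap D^*(1)$ is the centre of a small disc in $D^*(1)$ whose boundary misses $\Sigma$.  By \eqref{e:generic} and the case just proved, $f$ takes this disc into $\Oka(Y)$.
\end{proof}

We now prepare for the proof of Theorem \ref{t:global}.  A general line in a torus is dense, so it comes arbitrarily close to the centre of any blow-up.  The point is that it approaches the centre only at a polynomial rate, and a family of punctured discs can be made to contract faster than that.

\begin{lemma}  \label{l:lines}
Let $Z\subset\C^d$ be a nonempty analytic subset of codimension at least $2$ that is invariant under a lattice of rank $2d$, with $0\notin Z$.  For almost every $u\in\C^d$, there is $c>0$ such that
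\[ \dist(\zeta u,Z)\geq c(1+|\zeta|)^{-2} \quad\textrm{for all } \zeta\in\C. \]
\end{lemma}

\begin{proof}
The $\delta$-neighbourhood of the image of $Z$ in the quotient torus has volume $O(\delta^4)$.  So the $\delta$-neighbourhood of $Z$ meets the ball of radius $t$ about $0$ in a set of volume $O((1+t)^{2d}\delta^4)$.

Fix $\rho>0$ and consider only $u$ with $|u|<\rho$.  For $k\geq 1$, let $\delta=4^{-k}$, and let $E_k$ be the set of $u$ such that $\dist(\zeta u,Z)<\delta$ for some $\zeta$ with $|\zeta|\leq 2^k$.  We estimate in two ways the measure of
\[ \{(\zeta,u): |\zeta|\leq 2^{k+1},\ \dist(\zeta u,Z)<(1+\rho)\delta\}. \]
The slice over a point $u\in E_k$ contains a disc of radius $\delta$.  On the other hand, since $0\notin Z$, $|\zeta|$ is bounded away from zero on this set, uniformly for large $k$.  So the slice over each $\zeta$ has volume
\[ O\big(|\zeta|^{-2d}(1+\rho|\zeta|)^{2d}\delta^4\big)=O(\delta^4). \]
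By Fubini's theorem, $E_k$ has measure $O(4^k\delta^2)=O(4^{-k})$.  By the Borel-Cantelli lemma, almost every $u$ lies in only finitely many $E_k$, and the estimate follows.
\end{proof}

\begin{lemma}  \label{l:saturation}
Let $T\to B$ be a proper holomorphic submersion of complex manifolds whose fibres are tori; $B$ may be a point.  Let $I\subset T$ be a closed analytic subset and let $q:T\setminus I\to Y$ be holomorphic.  Let $T_b$ be a fibre such that $I\cap T_b$ is empty or has codimension at least $2$ in $T_b$, and such that $q$ is a submersion at some point of $T_b\setminus I$.  If $q(T_b\setminus I)$ meets $\Oka(Y)$, then it is contained in $\Oka(Y)$.
\end{lemma}

\begin{proof}
We may assume that $d=\dim T_b\geq 1$.  Fix $x\in T_b\setminus I$.  Replace $B$ by a small coordinate ball centred at $b=0$.  Using a local section through $x$ as the origin of the fibres, we get the fibrewise exponential map $E:B\times\C^d\to T$.  It is a local biholomorphism with $E(0,0)=x$.  The period lattice of $E(t,\cdot)$ has a basis $\lambda_1(t),\ldots,\lambda_{2d}(t)$ that is holomorphic in $t$.  Fix a Riemannian metric on $T$.

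The map $q$ is a submersion at the points of a dense open subset of the connected manifold $T_b\setminus I$.  So the points of $T_b\setminus I$ at which $q$ is a submersion and has its value in $\Oka(Y)$ form a nonempty open subset $G$ of $T_b$.  We can choose $u\in\C^d$ with $E(0,u)\in G$ such that
\begin{equation}  \label{e:distance}
\dist\big(E(0,\zeta u),I\big)\geq c(1+|\zeta|)^{-\kappa} \quad\textrm{for all } \zeta\in\C,
\end{equation}
for some $c,\kappa>0$.  This is clear if $I\cap T_b=\varnothing$.  Otherwise it follows from Lemma \ref{l:lines} and the \L ojasiewicz inequality \cite[Section IV.7]{Lojasiewicz1991}, which bounds $\dist(\cdot,I)$ from below on the compact set $T_b$ by a positive multiple of a power of $\dist(\cdot,I\cap T_b)$.

Choose $0<\epsilon<1$ such that $E(0,\zeta u)\in G$ whenever $|\zeta-1|\leq\epsilon$, and choose an integer $N\geq\kappa+1$.  For $z\in D^*(2)$ and small $v=(v',v'')\in\C^{\dim B}\times\C^d$, set
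\[ \chi(z,v)=E\big(z^Nv',\,(1+\epsilon/z)u+z^Nv''\big). \]
Write $(1+\epsilon/z)u=\omega+\sum m_i\lambda_i(0)$, with $\omega$ in a fixed bounded set and integers $m_i=O(1/|z|)$.  Then $\chi(z,0)=E(0,\omega)$ and
\[ \chi(z,v)=E\Big(z^Nv',\ \omega+z^Nv''+\sum m_i\big(\lambda_i(0)-\lambda_i(z^Nv')\big)\Big). \]
Hence $\dist(\chi(z,v),\chi(z,0))=O(|v||z|^{N-1})$.  By \eqref{e:distance}, the distance from $\chi(z,0)$ to $I$ is at least a positive multiple of $|z|^\kappa$.  So for $v$ in a small ball that does not depend on $z$, the map $\chi$ avoids $I$.

The derivative $\partial_v\chi(z,0)$ is invertible, and $\chi(z,0)\in G$ when $|z|=1$.  Therefore $f=q\circ\chi(\cdot,0):D^*(2)\to Y$ is free and takes the unit circle into $\Oka(Y)$.  By Theorem \ref{t:continuation}, $q(x)=f(-\epsilon)\in\Oka(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Suppose that $Y$ is dominable.  By Theorem \ref{t:local}, $\Oka(Y)\neq\varnothing$.  If $Y$ is the complement of an analytic subset of codimension at least $2$ in a torus, then Lemma \ref{l:saturation}, applied to the identity map, gives $\Oka(Y)=Y$, so $Y$ is Oka.

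Now let $Y$ be compact and let $q:X\dashrightarrow Y$ be dominant.  The indeterminacy set $I$ of $q$ has codimension at least $2$.  If $X'\subset X\setminus I$ is a nonempty Zariski-open subset of $X$, then $q(X')$ contains the complement of a proper analytic subset of $Y$.  Indeed, the graph of $q$ maps onto $Y$ with all fibres of dimension at least $\dim X-n$, whereas the part of the graph over $X\setminus X'$ has fibres of smaller dimension outside a proper analytic subset of $Y$.  In particular, the open set
\[ \Omega=\{x\in X\setminus I: q(x)\in\Oka(Y)\} \]
is not empty.

It suffices to prove that $\Omega$ contains a nonempty Zariski-open subset of $X$.  For then $Y\setminus\Oka(Y)$ lies in a proper analytic subset.  Every point of $Y$ is the centre of a small holomorphic disc whose boundary misses this subset, so $\Oka(Y)=Y$ by Theorem \ref{t:continuation}.

(a)  By Lemma \ref{l:saturation}, $\Omega=X\setminus I$.

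(b)  Let $T_i\to B_i$, $i=1,\ldots,k$, be covering families that connect $X$.  The composition $q_i:T_i\dashrightarrow X\dashrightarrow Y$ is a dominant meromorphic map, and it extends to a smooth compactification of $T_i$.  Its indeterminacy set $I_i$ is therefore algebraic, of codimension at least $2$.  So there is a dense Zariski-open subset $B_i'$ of $B_i$, over which every fibre satisfies the hypotheses on $T_b$ in Lemma \ref{l:saturation} with respect to $q_i$ and $I_i$.

The manifold $L_i=T_i^\circ\times_{B_i}T_i^\circ$ has two submersions to $X$.  Hence the space of chains
\[ C=L_1\times_X L_2\times_X\cdots\times_X L_k \]
is smooth, and its maps to $B_1,\ldots,B_k$ are submersions, as are the maps $x_0,\ldots,x_k:C\to X$.  So the chains that lie over $B_1',\ldots,B_k'$ and have $x_0,\ldots,x_k\notin I$ form a dense Zariski-open subset $C'$ of $C$.  For a chain in $C'$, Lemma \ref{l:saturation} shows that $x_i\in\Omega$ if $x_{i-1}\in\Omega$.

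By hypothesis, $(x_0,x_k):C'\to X\times X$ is dominant, so its image contains a nonempty Zariski-open set $V$.  Since $\Omega$ is open and nonempty, there is $x\in\Omega$ such that $\{x':(x,x')\in V\}$ is nonempty.  This Zariski-open set is contained in $\Omega$.

(c)  Let $S\subset B$ be the subvariety of codimension at least $2$ in the hypothesis.  Let $B'\subset B\setminus S$ be a dense Zariski-open set over which $\pi$ is a family of tori, and over which every fibre $X_b$ satisfies the hypotheses on $T_b$ in Lemma \ref{l:saturation}.  The set $U=B'\cap\pi(\Omega)$ is open and nonempty, and by the lemma, $\pi^{-1}(U)\setminus I\subset\Omega$.  We will show that $U=B'$.

Let $b\in B'$.  There is a very free rational curve through $b$.  Deforming it with $b$ fixed, we obtain $\nu:\P_1\to B\setminus S$ with $\nu(0)=b$ and $\nu(\infty)\in U$ \cite[Theorem IV.3.9 and Proposition II.3.7]{Kollar1996}.  Let
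\[ Z=\{(z,x)\in\C\times X: \pi(x)=\nu(z) \textrm{ and $\pi$ is a submersion at } x\}. \]
The projection $Z\to\C$ is a surjective holomorphic submersion.  Away from the finite set $\Sigma=\nu^{-1}(B\setminus B')$, it is a family of tori, so fibrewise translations give fibre-dominating sprays locally over $\C\setminus\Sigma$.

Choose holomorphic sections near small disjoint closed discs about the points of $\Sigma$.  Over the complement of the open discs, $Z$ is a topological fibre bundle with connected fibre.  If $\Sigma\neq\varnothing$, this complement deformation retracts onto a union of the boundary circles and arcs joining them.  So in any case there is a continuous section over $\C$ that is holomorphic near $\Sigma$.  By (D), there is a holomorphic map $f:\C\to X$ with $\pi\circ f=\nu$.

Choose $r$ so large that $\nu(z)\in U$ for $|z|=r$.  Let $\phi$ be given by (C) for $f$ on $D(2r)$, with $X$ as the target.  Choose a small $v_0$ with $\phi(0,v_0)\in X_b\setminus I$.  For $z\neq 0$, the map $v_1\mapsto\phi(z,v_0+zv_1)$ is a submersion.  Since $I$ has codimension at least $2$, for almost every small $v_1$, the disc $\tilde f(z)=\phi(z,v_0+zv_1)$ avoids $I$.  If $v_0$ and $v_1$ are small enough, then $\tilde f$ takes the circle $|z|=r$ into $\pi^{-1}(U)\setminus I\subset\Omega$.  Theorem \ref{t:continuation}, applied to $z\mapsto q(\tilde f(rz))$, shows that $\tilde f(0)\in\Omega$.  Hence $b\in U$.

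Thus $\Omega$ contains the Zariski-open set $\pi^{-1}(B')\setminus I$, and the proof is complete.
\end{proof}

\end{document}
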